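\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{PF}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\D}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Bound states in bent clamped plates\\ and polyharmonic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the operator $(-\Delta)^m$ with Dirichlet conditions in a tube of
constant radius about an infinite curve in $\R^n$. The case $m=n=2$ describes a
clamped Kirchhoff plate. Every bend produces spectrum below the threshold of the
straight tube, provided that over one width the tangent turns by less than an
angle depending only on $m$ and $n$. If the ends of the tube are straight, this
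gives a bound state.}

\medskip
\noindent PACS numbers: 02.30.Tb, 02.30.Jr, 46.70.De
\end{quote}

\section{Introduction}

A bent and asymptotically straight tube carries a bound state of the Dirichlet
Laplacian \cite{ES}, \cite{GJ}, \cite{DE}, \cite{CDFK}. The same effect is known
for attractive interactions supported by curves \cite{EI} and for the fractional
Laplacian in a broken strip \cite{BM}. We know of no such result for operators of
order higher than two. The basic example is a thin elastic strip clamped along
its edges. Scattering in a locally perturbed straight strip of this kind was
analysed in \cite{BCF}, where the existence of trapped modes is left as a
question. The usual variational argument does not carry over, because its
starting trial function has energy strictly above the threshold (Remark
\ref{GJfails}).

We show that curvature binds for polyharmonic operators of every order and in
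every dimension. Besides the absence of overlaps, the only hypothesis is that the
tangent turns little over a distance comparable with the width. The total
bending angle is arbitrary, the curvature need not be continuous, and it may
attain the largest value that the geometry permits. Both thin tubes and thick
weakly bent tubes are thus covered. The admissible angle is not computed, and we
do not decide whether a tube that turns through a large angle within one width
always binds.

Fix integers $n\geq2$ and $m\geq1$. Let $\Gamma:\R\to\R^n$ be a curve parametrized
by arc length, with Lipschitz tangent $T=\dot\Gamma$. For $a>0$ we put
$$
\Omega=\bigl\{x\in\R^n\,\big|\,{\rm dist}(x,\Gamma(\R))<a\bigr\}.
$$
We assume that the tube overlaps itself neither locally nor globally, in the sense
that
\begin{equation}\label{A}
a|\dot T|\leq1\ \ \mbox{a.e.},\qquad
|\Gamma(s)-\Gamma(s')|\geq2a\ \ \mbox{whenever}\ \ |s-s'|\geq4a .
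\end{equation}
The local turning of the curve is measured by
$$
V(s)=\max_{|h|\leq4a}|T(s+h)-T(s)| .
$$
This function vanishes identically only for a straight line.

Functions are extended by zero, and $\hat u(p)=\int u(x)e^{-ip\cdot x}\D x$. Let
$H_\Omega$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form
$$
q_0[u]=(2\pi)^{-n}\int_{\R^n}|p|^{2m}|\hat u(p)|^2\D p,\qquad u\in H^m_0(\Omega).
$$
For $m=2$ this is $\int_\Omega|\Delta u|^2$. Let $\lambda$ be the lowest Dirichlet
eigenvalue of $(-\Delta)^m$ in the unit ball $\omega\subset\R^{n-1}$. The Fourier
transform along the axis shows that the spectrum of the straight tube begins at
$\lambda a^{-2m}$. By scaling we take $a=1$ in all proofs, and we write
$$
q[u]=q_0[u]-\lambda\|u\|^2 .
$$
The letters $c$ and $C$ denote positive constants that depend only on $m$ and $n$.

\begin{rem}\label{GJfails}
Let $m=n=2$, let $\gamma$ be the signed curvature, $t$ the normal coordinate and
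$\varphi$ the transverse ground state. The method of \cite{GJ} starts from the
function $\varphi(t)$. Its contribution to $q$ per unit length is
$$
\int_{-1}^1\Bigl[\Bigl(\varphi''-\frac{\gamma\varphi'}{1-t\gamma}\Bigr)^2
-\lambda\varphi^2\Bigr](1-t\gamma)\D t
=\gamma^2\int_{-1}^1\frac{\varphi'^2}{1-t\gamma}\D t .
$$
For the Laplacian the corresponding expression is zero, so any small gain
suffices. Here it is positive, and an infinitesimal deformation cannot make the
energy negative.
\end{rem}

\section{Construction of the trial function}

We do not use curvilinear coordinates. The transverse ground state is written as
the integral of a radial bump over the axis of the straight tube, and the same
bump is then integrated over $\Gamma$. The energy becomes a double integral of a
function of the chord length, as it does for singular interactions in \cite{EI}.
In contrast with that case, our kernel changes sign.

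\begin{lemma}\label{mode}
There is a real radial eigenfunction $\varphi$ corresponding to $\lambda$. Its
Fourier transform has the form $\hat\varphi(k)=F(|k|)$, where $F$ is even and
entire, $|F(z)|\leq Ce^{|{\rm Im}\,z|}$, and
\begin{equation}\label{asy}
F(\rho)=\rho^{-m-n/2}\bigl(c_0\cos(\rho-\delta)+{\cal O}(\rho^{-1})\bigr),
\qquad\rho\to\infty,
\end{equation}
with real constants $\delta$ and $c_0\neq0$.
\end{lemma}
\begin{PF}
The lowest Dirichlet eigenvalue of $(-\Delta)^m$ in a ball of dimension at least
two is simple and has a positive eigenfunction \cite[Sec.~3.1]{GGS}. This gives
the radial symmetry for $n\geq3$. For $n=2$ it is enough to exclude odd
eigenfunctions. The primitive of an odd $\varphi$ would lie in $H^m_0(\omega)$.
Since $\int(k^{2m}-\lambda)|\hat\varphi|^2\D k=0$, it would satisfy
$$
\int_\R(k^{2m}-\lambda)\frac{|\hat\varphi|^2}{k^2}\D k
=\int_\R(k^{2m}-\lambda)\bigl(k^{-2}-\lambda^{-1/m}\bigr)|\hat\varphi|^2\D k<0,
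$$
contrary to the definition of $\lambda$. The formula
$F(z)=\int_\omega\varphi(t)\cos(zt_1)\D t$ gives the analytic properties of $F$.

The function $\varphi$ is smooth up to the boundary. Hence for any $J\geq m$ it
differs from a sum $\sum_{j=m}^Jg_j(1-|t|^2)_+^j$ by a compactly supported
function of class $C^J(\R^{n-1})$. Suppose that $g_m=0$. Then
$t\cdot\nabla\varphi\in H^m_0(\omega)$, and by the eigenvalue equation the
derivative of
$$
(2\pi)^{1-n}\int(|k|^{2m}-\lambda)\bigl|\widehat{\varphi(\tau\,\cdot)}\bigr|^2\D k
=\tau^{1-n}(\tau^{2m}-1)\lambda\|\varphi\|^2
$$
vanishes at $\tau=1$, which is false. Thus $g_m\neq0$. The transform of
$(1-|t|^2)_+^j$ is a nonzero multiple of $\rho^{-\nu}J_\nu(\rho)$ with
$\nu=j+(n-1)/2$. Taking $J$ large, we obtain (\ref{asy}) from the asymptotics of
Bessel functions \cite{W}.
\end{PF}

We now regard $F(|p|)$ as a function on $\R^n$, in the spirit of the finite
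propagation speed argument of \cite{CGT}. If $z\in\mathbb{C}^n$ and
$\sigma^2=z\cdot z$, then
$2({\rm Im}\,\sigma)^2=|\sigma|^2-{\rm Re}\,\sigma^2\leq2|{\rm Im}\,z|^2$.
The entire function $F(\sqrt{z\cdot z})$ therefore satisfies
\begin{equation}\label{PW}
|F(\sqrt{z\cdot z})|\leq Ce^{|{\rm Im}\,z|}.
\end{equation}
By the Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{H}, it is the transform
of a distribution supported in the closed unit ball of $\R^n$.

Choose a radial $\chi\geq0$ of class $C_0^\infty$ in the open unit ball, with
$\int\chi=1$. For $\frac12\leq\tau<1$ define $K_\tau$ by
$$
\hat K_\tau(p)=F(\tau|p|)\,\hat\chi\bigl((1-\tau)p\bigr).
$$
Then $K_\tau$ is real, radial and of class $C_0^\infty$ in the open unit ball. Put
$$
G(\rho)=(\rho^{2m}-\lambda)F(\rho)^2,\qquad
G_\tau(|p|)=(|p|^{2m}-\lambda)\hat K_\tau(p)^2 .
$$
By (\ref{asy}), both $|G|$ and $|G_\tau|$ are bounded by $C(1+\rho)^{-n}$, and
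$G_\tau\to G$ pointwise as $\tau\to1$.

Let $\Lambda(x)$ be the mean of $e^{ix\theta_1}$ over $\theta\in S^{n-1}$. It obeys
$|\Lambda(x)|+|\Lambda'(x)|\leq C(1+x)^{-(n-1)/2}$ for $x\geq0$. For $r>0$ we set
\begin{equation}\label{Phi}
\Phi(r)=\frac{|S^{n-1}|}{(2\pi)^n}\int_0^\infty G(\rho)\Lambda(\rho r)\rho^{n-1}\D\rho ,
\end{equation}
and we define $\Phi_\tau$ in the same way from $G_\tau$. The integrals converge
absolutely, $\Phi$ is continuous on $(0,\infty)$, and
\begin{equation}\label{log}
|\Phi(r)|+|\Phi_\tau(r)|\leq C\Bigl(1+\log_+\frac1r\Bigr),\qquad
\lim_{\tau\to1}\Phi_\tau(r)=\Phi(r).
\end{equation}
Since $\Phi_\tau(|x|)=((-\Delta)^m-\lambda)(K_\tau*K_\tau)(x)$, both $\Phi_\tau$
and $\Phi$ vanish for $r\geq2$.

Let $f$ be a real Lipschitz function with compact support. Our trial functions are
\begin{equation}\label{trial}
u_\tau(x)=\int_\R f(s)K_\tau\bigl(x-\Gamma(s)\bigr)\D s .
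\end{equation}
They belong to $C_0^\infty(\Omega)$, and Plancherel's theorem gives
\begin{equation}\label{double}
q[u_\tau]=\int_\R\int_\R\Phi_\tau\bigl(|\Gamma(s)-\Gamma(s')|\bigr)f(s)f(s')\D s\D s'.
\end{equation}

Two properties of $\Phi$ will be needed. The first is a modulus of continuity. It
involves the weight $w(\ell)=(\ell\,|2-\ell|)^{-1/4}$, which is integrable and
bounded away from zero on $(0,4]$.

\begin{lemma}\label{modulus}
For $0<\ell\leq4$, $0\leq\vartheta\leq\frac12$ and $r=(1-\vartheta)\ell$,
$$
|\Phi(r)|\leq Cw(\ell),\qquad|\Phi(r)-\Phi(\ell)|\leq C\vartheta^{3/4}w(\ell).
$$
\end{lemma}
\begin{PF}
The first bound follows from (\ref{log}). If $n\geq3$, then
$$
|\Lambda(\rho r)-\Lambda(\rho\ell)|
\leq C\,\frac{\min\{1,\vartheta\rho\ell\}}{1+\rho\ell}
\leq C\,\frac{(\vartheta\rho\ell)^{3/4}}{1+\rho\ell}.
$$
As $|G(\rho)|\rho^{n-1}\leq C/\rho$, the second bound follows from (\ref{Phi}).

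Let $n=2$. The function $\Phi(|x|)$ is integrable and its transform is $G(|p|)$.
Hence $\Psi(t)=\int_\R\Phi(\sqrt{t^2+y^2})\D y$ has the transform $G$, which means
that
$$
\Psi=\bigl((-1)^m\varphi^{(2m)}-\lambda\varphi\bigr)*\varphi .
$$
The first factor is a combination of Dirac measures at $\pm1$ and their
derivatives of order less than $m$. So $\Psi$ is a combination of the functions
$\varphi^{(j)}(t\mp1)$ with $j<m$. It is Lipschitz on $\R$, smooth on $[0,2]$ and
zero beyond $2$. Abel's inversion formula gives
$$
\Phi(y)=-\frac1\pi\int_y^2\frac{\Psi'(t)\D t}{\sqrt{t^2-y^2}}
=-\frac1\pi\int_0^{{\rm arcosh}(2/y)}\Psi'(y\cosh v)\D v,\qquad0<y<2 .
$$
Differentiating, we find $|\Phi'(y)|\leq Cy^{-1}(2-y)^{-1/2}$. Consequently
$$
|\Phi(r)-\Phi(\ell)|\leq\frac C\ell\int_r^\ell\frac{\D y}{|2-y|^{1/2}}
\leq\frac C\ell\,\frac{(\ell-r)^{3/4}}{|2-\ell|^{1/4}}=C\vartheta^{3/4}w(\ell).
$$
The middle inequality is checked separately for $|2-\ell|\geq2(\ell-r)$ and for
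$|2-\ell|<2(\ell-r)$.
\end{PF}

The second property decides the sign of the effect. It comes from the fact that
the straight tube has no spectrum below $\lambda$.

\begin{lemma}\label{posdef}
The function $B(\zeta)=2\int_0^\infty\Phi(\ell)\cos(\zeta\ell)\D\ell$ satisfies
$$
B(0)=0,\qquad B(\zeta)\geq\frac{c\,\zeta^2}{(1+|\zeta|)^3}\quad\mbox{for }\zeta\in\R .
$$
\end{lemma}
\begin{PF}
Write $\rho=(\zeta^2+|k|^2)^{1/2}$ for $k\in\R^{n-1}$. Fourier inversion for
$\Phi_\tau$, followed by dominated convergence, gives
$$
B(\zeta)=(2\pi)^{1-n}\int_{\R^{n-1}}(\rho^{2m}-\lambda)F(\rho)^2\D k .
$$
This vanishes at $\zeta=0$ because $\varphi$ is an eigenfunction.

For fixed $\zeta$, the function $k\mapsto F(\rho)$ is by (\ref{PW}) the transform
of a distribution supported in $\overline\omega$. By (\ref{asy}) that distribution
lies in $H^m(\R^{n-1})$, and hence in $H_0^m(\omega)$. Therefore
$\int(|k|^{2m}-\lambda)F(\rho)^2\D k\geq0$. Using
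$\rho^{2m}-|k|^{2m}\geq\zeta^2\rho^{2m-2}$, we obtain
$$
B(\zeta)\geq(2\pi)^{1-n}\zeta^2\int_{\R^{n-1}}\rho^{2m-2}F(\rho)^2\D k .
$$
The last integral is a continuous and positive function of $\zeta$. For large
$|\zeta|$ we keep only the region $2|\zeta|\leq\rho\leq3|\zeta|$, where the radial
part of $\D k$ is comparable to $|\zeta|^{n-2}\D\rho$. By (\ref{asy}) this region
contributes at least $c|\zeta|^{-3}$.
\end{PF}

\section{Existence of the discrete eigenvalue}

Let us introduce the energy density $e=e_++e_-$, where
$$
e_\pm(s)=\int_0^4\Phi\bigl(|\Gamma(s\pm\ell)-\Gamma(s)|\bigr)\D\ell .
$$
It vanishes on a straight line because $B(0)=0$. We first estimate its integral
for curves with straight ends. The gain is expressed by the weak norm
$$
{\cal N}=\int_\R\frac{|\widehat{\dot T}(\xi)|^2}{(1+|\xi|)^3}\D\xi ,
$$
so the nonlinear terms have to be controlled by the same quantity. The next lemma
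does this by the level set argument of Ledoux \cite{L}.

\begin{lemma}\label{interp}
Let $|\dot T|\leq1$ and let $\dot T$ have compact support. Then
\begin{equation}\label{cubic}
\int_\R|T(s+h)-T(s)|^3\D s\leq C{\cal N}\quad\mbox{for }|h|\leq4,
\qquad\int_\R V^4\D s\leq C{\cal N}.
\end{equation}
\end{lemma}
\begin{PF}
Put $v=T(\cdot+h)-T$. Then $|v|\leq2$, $|\dot v|\leq2$ and
$|\hat v(\xi)|\leq6(1+|\xi|)^{-1}|\widehat{\dot T}(\xi)|$. Let $v_y(s)$ be the mean
of $v$ over $[s-y/4,s+y/4]$. As $|v-v_y|\leq y/2$, the set $\{|v|>y\}$ has measure
at most $4y^{-2}\|v_y\|^2$. Hence
$$
\int_\R|v|^3\D s\leq12\int_0^2\|v_y\|^2\D y
=\frac6\pi\int_\R|\hat v(\xi)|^2\int_0^2\Bigl(\frac{\sin(y\xi/4)}{y\xi/4}\Bigr)^2\D y\D\xi
\leq C\int_\R\frac{|\hat v(\xi)|^2}{1+|\xi|}\D\xi\leq C{\cal N}.
$$
Next, $|T(s+h)-T(s)|\geq V(s)/2$ for all $h$ in a subinterval of $[-4,4]$ of length
$V(s)/2$. Thus $V(s)^4\leq16\int_{-4}^4|T(s+h)-T(s)|^3\D h$, and integration over
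$s$ gives the second bound.
\end{PF}

\begin{lemma}\label{energy}
There is $\eps=\eps(m,n)\in(0,\frac12]$ with the following property. If
$|\dot T|\leq1$ and $V\leq\eps$, then $|e(s)|\leq CV(s)^2$ for all $s$. If in
addition $\dot T$ has compact support, then
$$
\int_\R e\D s\leq-c\int_\R V^4\D s .
$$
\end{lemma}
\begin{PF}
Reversing the orientation exchanges $e_+$ and $e_-$, so it suffices to treat
$e_+$. For $0<\ell\leq4$ define the following functions of $(s,\ell)$:
$$
r=|\Gamma(s+\ell)-\Gamma(s)|=(1-\vartheta)\ell,\qquad
\bar T=\frac1\ell\int_0^\ell T(s+h)\D h,
$$
$$
b=T(s+\ell)-\bar T,\qquad
W^2=\frac1\ell\int_0^\ell|T(s+\ell)-T(s+h)|^2\D h .
$$
We have $|b|\leq W\leq\min\{\eps,2V(s)\}$ and $|\bar T|=1-\vartheta$. Moreover,
\begin{equation}\label{theta}
0\leq\vartheta\leq1-|\bar T|^2=\frac1\ell\int_0^\ell|T(s+h)-\bar T|^2\D h\leq W^2\leq\frac14 .
\end{equation}
From $\partial_\ell r=T(s+\ell)\cdot\bar T/|\bar T|$ we get
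$|b|^2=\vartheta^2+2(1-\vartheta)(1-\partial_\ell r)$. This implies
\begin{equation}\label{cos}
0\leq1-\partial_\ell r\leq W^2,\qquad
\bigl|1-\partial_\ell r-\tfrac12|b|^2\bigr|\leq2W^4 .
\end{equation}
In particular, $r$ increases from $0$ to a value at least $3$ as $\ell$ runs over
$(0,4]$. Therefore $\int_0^4\Phi(r)\,\partial_\ell r\D\ell=\frac12B(0)=0$, and
$$
e_+(s)=\int_0^4\Phi(r)\,(1-\partial_\ell r)\D\ell .
$$
The bound $|e_+|\leq CV^2$ now follows from (\ref{cos}) and Lemma \ref{modulus}.
The same estimates, together with (\ref{theta}), yield
\begin{equation}\label{rem}
\Bigl|e_+(s)-\frac12\int_0^4\Phi(\ell)\,|b|^2\D\ell\Bigr|
\leq C\int_0^4w(\ell)\,W^{7/2}\D\ell
\leq C\eps^{1/2}\int_0^4w(\ell)\,W^3\D\ell .
\end{equation}

Let $\dot T$ have compact support. Jensen's inequality and (\ref{cubic}) give
$\int W^3\D s\leq C{\cal N}$ for each $\ell$. The integral of the right-hand side
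of (\ref{rem}) over $s$ is thus at most $C\eps^{1/2}{\cal N}$.

The main term is computed by the Fourier transform in $s$, as is done for mean
chord lengths in \cite{EHL}. With $x=\xi\ell$,
$$
|\hat b(\xi,\ell)|^2=\frac{|\widehat{\dot T}(\xi)|^2}{\xi^2}\,
\Bigl|1-\frac{1-e^{-ix}}{ix}\Bigr|^2,\qquad
\Bigl|1-\frac{1-e^{-ix}}{ix}\Bigr|^2=1-2\int_0^1y\cos(xy)\D y .
$$
The constant $1$ contributes nothing after integration against $\Phi$, because
$B(0)=0$. Hence
\begin{equation}\label{main}
\frac12\int_\R\int_0^4\Phi(\ell)\,|b|^2\D\ell\D s
=-\frac1{4\pi}\int_\R\frac{|\widehat{\dot T}(\xi)|^2}{\xi^2}
\int_0^1yB(\xi y)\D y\D\xi .
\end{equation}
By Lemma \ref{posdef} the inner integral on the right is at least
$c\,\xi^2(1+|\xi|)^{-3}$. We arrive at
$$
\int_\R e_+\D s\leq-(c-C\eps^{1/2})\,{\cal N}.
$$
It remains to choose $\eps$ with $C\eps^{1/2}\leq c/2$ and to use the second bound
in (\ref{cubic}).
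\end{PF}

We can now prove the main result. It makes no assumption on the behaviour of the
curve at infinity, so it also applies to periodic and helical tubes.

\begin{prop}\label{Ex}
Let $n\geq2$, $m\geq1$, and let $\eps=\eps(m,n)$ be the number from Lemma
\ref{energy}. Suppose that $\Gamma$ is not a straight line, that (\ref{A}) holds,
and that $V(s)\leq\eps$ for all $s$. Then
$$
\inf\sigma(H_\Omega)<\lambda a^{-2m}.
$$
\end{prop}
\begin{PF}
Put $I(y)=\int_{-y}^ye\D s$. We claim that there are $\beta>0$ and $L_0>0$ such
that
\begin{equation}\label{claim}
I(y)\leq-\beta\qquad\mbox{for all }y\geq L_0 .
\end{equation}
For $y>4$, let $\Gamma_y$ agree with $\Gamma$ on $[-y,y]$ and continue along the
tangent half-lines. Denote its energy density and local turning by $e_y$ and
$V_y$. They coincide with $e$ and $V$ for $|s|\leq y-4$ and vanish for
$|s|\geq y+4$. Also $V_y(s)\leq V(s^*)$, where $s^*$ is the point of $[-y,y]$
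nearest to $s$. Lemma \ref{energy} does not use the global condition in (\ref{A}),
so it applies to $\Gamma_y$ and gives
$$
I(y)\leq-c\int_{|s|\leq y-4}V^4\D s+C\max_{y-4\leq|s|\leq y}V(s)^2 .
$$
If $\int_\R V^4=\infty$, the right-hand side tends to $-\infty$. Otherwise the
Lipschitz function $V$ tends to zero at infinity, and the right-hand side tends to
$-c\int_\R V^4<0$. This proves (\ref{claim}).

Next we use a slowly varying cut-off, as in \cite{GJ}. For $L\geq L_0$ let $f$ be
even, equal to $1$ on $[0,L]$, linear on $[L,2L]$ and zero beyond $2L$. By
(\ref{A}), only pairs with $|s-s'|\leq4$ contribute to (\ref{double}). For these
pairs the chord $r=|\Gamma(s)-\Gamma(s')|$ is at least $\frac34|s-s'|$, by
(\ref{theta}). In view of (\ref{log}) we may pass to the limit:
$$
\lim_{\tau\to1}q[u_\tau]=\int_\R f^2e\D s
-\frac12\iint_{|s-s'|\leq4}\Phi(r)\bigl(f(s)-f(s')\bigr)^2\D s\D s'.
$$
The first term equals $\int_L^{2L}(-f^2)'(y)\,I(y)\D y$, which is at most
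$-\beta$. By Lemma \ref{modulus}, the modulus of the second term is at most
$C\|\dot f\|^2=2C/L$. We fix $L$ so large that the limit is negative, and then
$\tau$ so close to $1$ that $q[u_\tau]<0$. Since $u_\tau\in C_0^\infty(\Omega)$,
the variational principle completes the proof.
\end{PF}

\begin{corol}\label{bound}
Under the assumptions of Proposition \ref{Ex}, let the curvature have compact
support. Let $\Omega'\supset\Omega$ be an open set such that
$\Omega'\setminus\Omega$ is bounded, for instance $\Omega'=\Omega$. Then
$H_{\Omega'}$ has an isolated eigenvalue of finite multiplicity below
$\lambda a^{-2m}$.
\end{corol}
\begin{PF}
The trial function (\ref{trial}) is admissible for $\Omega'$. It is therefore
enough to show that every $\mu\in\sigma_{\rm ess}(H_{\Omega'})$ satisfies
$\mu\geq\lambda$. Take a normalized Weyl sequence $u_j$ for $\mu$ that converges
weakly to zero. It is bounded in $H^m(\R^n)$, so it tends to zero in $H^{m-1}$ on
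bounded sets.

Let $g$ be a smooth real function that vanishes on a large ball and equals $1$
near infinity. The difference $q_0[gu_j]-{\rm Re}\,q_0(u_j,g^2u_j)$ consists of
terms with compactly supported coefficients, each containing a factor with at most
$m-1$ derivatives of $u_j$. Hence $q_0[gu_j]\to\mu$, while $\|gu_j\|\to1$. By
(\ref{A}), the part of $\Omega'$ outside the closed ball is a disjoint union of
two open sets, each contained in a straight tube of radius $1$. Thus
$q_0[gu_j]\geq\lambda\|gu_j\|^2$, and $\mu\geq\lambda$.
\end{PF}

\begin{corol}
For every $m\geq1$, the operator $(-\Delta)^m$ with Dirichlet conditions has a
bound state below $\lambda a^{-2m}$ in each of the following domains:
\begin{itemize}
\item[(i)] a tube satisfying (\ref{A}) about a curve with compactly supported
curvature such that $0<4a\|\dot T\|_\infty\leq\eps(m,n)$;
\item[(ii)] a planar V-shaped strip of width $2a$ whose arms deviate from a
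straight strip by an angle $\theta\in(0,\eps(m,2)]$.
\end{itemize}
\end{corol}
\begin{PF}
In case (i) we have $V\leq4a\|\dot T\|_\infty$. In case (ii), join the centre
lines of the two arms by an arc of radius $a$ centred at the inner corner. The
resulting curve satisfies (\ref{A}) and $V\leq\theta$. Its tube lies in the strip
and differs from it by a bounded set. Corollary \ref{bound} applies in both cases.
\end{PF}

\begin{rem}
Formula (\ref{main}) explains why the order of the operator does not affect the
sign. The number $B(\zeta)$ is the excess energy per unit length of a wave with
longitudinal momentum $\zeta$ in the straight tube. To second order, a component
of the curvature with frequency $\xi$ lowers the energy by a positive average of
$B$ over $|\zeta|\leq|\xi|$. For $m=1$ one has $B(\zeta)\sim\zeta^2\|\varphi\|^2$
as $\zeta\to0$, and for slowly varying curvature (\ref{main}) reproduces the
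effective potential $-\frac14|\dot T|^2$ of \cite{ES}, \cite{DE}. The smallness of
$\eps$ serves to absorb the remainder (\ref{rem}). It is not needed for $m=1$
\cite{GJ}, \cite{CDFK}; whether it can be dropped for $m\geq2$ remains open.
\end{rem}

\end{document}
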